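\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathbb S}
\newcommand{\emptyt}{\mathbf 0}
\newcommand{\unit}{\mathbf 1}
\newcommand{\bool}{\mathbf 2}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\brck}[1]{\lVert #1\rVert}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\idfunc}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
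\newcommand{\ev}{\mathsf{ev}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\Desc}{\mathsf{Desc}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\LEM}{\ensuremath{\mathsf{LEM}}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}}}
\newcommand{\CC}{\ensuremath{\mathsf{CC}}}
\newcommand{\WP}{\ensuremath{\mathsf{WP}}}
\newcommand{\Dim}{\mathsf{Dim}}

\title[Pushouts from Univalence]{Pushouts from Univalence \\ and an Axiom of Infinite Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct homotopy pushouts, and with them spheres and cell complexes, in univalent type theory without higher inductive types.
Assuming excluded middle, choice and Whitehead's principle, universes closed under pushouts exist if and only if a single universe contains the Eilenberg--MacLane spaces $K(\Z,n)$ for all $n$.
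In particular, it is enough to continue the hierarchy of univalent universes to level $\omega$.
Constructively, propositional truncation, replacement and countable choice give an inner model that has pushouts and contains all truncated types.

The spheres cannot take the place of the $K(\Z,n)$: there is a model whose first universe contains all finite complexes and in which some span has no pushout.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Homotopy type theory~\cite{HoTTbook} makes two additions to Martin-L\"of type theory (MLTT).
The univalence axiom is a statement about types that are there already.
Higher inductive types are new types, and for most purposes one kind of them is enough: spheres, cell complexes, sequential colimits and truncations can all be built from \emph{pushouts}~\cite{Rijke,Buchholtz}.
In an elementary topos, finite colimits need not be postulated, because the subobject classifier allows one to construct them.
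One would like to know whether univalent universes do the same for pushouts.
For higher toposes, this is asked by Rasekh~\cite{Rasekh} and by Frey and Rasekh~\cite{FR}, who construct coproducts.

Kraus and Sattler~\cite{KS} proved that univalence on its own produces types of any finite dimension: in a hierarchy $\UU_0 : \UU_1 : \ldots$, the universe $\UU_n$ is not an $n$-type.
Since then, several particular higher inductive types have been obtained from univalence and propositional truncation.
Bezem, Buchholtz, Grayson and Shulman construct the circle~\cite{BBGS}.
Eilenberg--MacLane spaces are constructed by Buchholtz, Christensen, Flaten and Rijke~\cite{BCFR} and by W\"arn~\cite{WarnEM}, at the price of one universe level per dimension.
Awodey, Frey and Speight~\cite{AFS} give impredicative encodings at low truncation levels.

All of these types are truncated, and there is a reason for that.
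Kraus and Sattler indicate a model in which $\UU_n$ consists of $n$-types, and such a model has no room for the $2$-sphere (see also~\cite[Example~6.3]{FR}).
Some axiom must therefore provide infinitely many dimensions at once, much as the axiom of infinity provides infinitely many sets.

In this article, we identify that axiom.
For a universe $\VV$, consider the statement
\begin{equation*}
 \Dim(\VV): \qquad \text{for every $n \geq 1$, there is a $K(\Z,n)$ in $\VV$.}
\end{equation*}
Each $K(\Z,n)$ is available in $\UU_n$, so the statement only asks that they can be collected in one place.
Our main result (Theorem~\ref{thm:main}) concerns MLTT with univalence, excluded middle, choice and Whitehead's principle, all of which hold in the simplicial model.
It says that, for any $\UU : \VV$, the statement $\Dim(\VV)$ is \emph{equivalent} to the existence of a universe between $\UU$ and $\VV$ that is closed under $\Sigma$, $\Pi$, identity types and pushouts.
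These pushouts are not truncated, and they eliminate into all universes.
A single instance of $\Dim$ gives the pushouts of all spans at all levels, and such an instance holds as soon as the hierarchy has a stage $\UU_\omega$ (Corollary~\ref{cor:omega}).

Most of the proof is constructive.
With replacement and countable choice in place of $\Dim$ and the classical axioms, the types that are the limits of their Postnikov towers form an inner model with pushouts (Theorem~\ref{thm:inner}).

One might expect that any supply of untruncated types would serve as well as the $K(\Z,n)$.
This is false.
Using Miller's solution of the Sullivan conjecture, we show that even the sequence of all spheres does not yield pushouts (Theorem~\ref{thm:spheres}).

The construction draws on four earlier ideas.
These are the description of path spaces of pushouts as free descent data by Kraus and von Raumer~\cite{KvR}, W\"arn's zigzag construction~\cite{WarnZ}, Rijke's inductive construction of truncations~\cite{Rijke}, and the theorem of Anel and Barton on countable choice and Postnikov towers~\cite{AB}.
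All four were developed in settings that have pushouts.
We use them in order to obtain pushouts, and so we prove the versions that we need.

\paragraph{Contents}
Section~\ref{sec:prelim} fixes the theory and the axioms.
Section~\ref{sec:sphere} explains the strategy for the $2$-sphere.
In Section~\ref{sec:truncated}, we construct $n$-truncated pushouts, uniformly in $n$, in any subuniverse with a certain closure property.
Section~\ref{sec:narrow} obtains such subuniverses from $\Dim$.
We pass to the limit and prove the main results in Section~\ref{sec:pushouts}.
Section~\ref{sec:model} contains the countermodel, and Section~\ref{sec:conclusions} lists what remains open.

\paragraph{On quantifiers}
Truncation levels are internal throughout: ``for all $n$'' is a $\Pi$-type over $\N$, and inductions on $n$ take place in the theory.
This is essential, as we will form a limit over $n$.
Universe levels are external, so that ``for all universes'' is a schema.

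\section{Preliminaries} \label{sec:prelim}

Our theory is that of~\cite{KS}, namely intensional MLTT with a cumulative hierarchy of univalent universes~\cite[Appendices A.2 and A.3.1]{HoTTbook}.
We also need propositional truncations, but only through their universal property.
Under excluded middle they are definable, so the classical results use no higher inductive type at all.
Notation follows~\cite{HoTTbook}.

\paragraph{Universes}
The letters $\UU,\VV,\WW$ denote universes.
We write $\VV^+$ for the successor of $\VV$ and $\VV^{\leq n}$ for the type of $n$-types in $\VV$.
A \emph{subuniverse} $\cC$ of $\VV$ is a subtype of $\VV$.
A type of any size \emph{belongs to} $\cC$ if it is equivalent to a member of $\cC$; for $\cC \jot=0pt \equiv \VV$, we say that it is \emph{$\VV$-small}.
By univalence, this is a proposition.

\paragraph{Connectedness}
As higher truncations are not available yet, we define connectedness by recursion.
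Every type is $(-2)$-connected.
A type is $(n+1)$-connected if it is merely inhabited and its identity types are $n$-connected.
It is $\infty$-connected if it is $n$-connected for all $n$.
A map has one of these properties if all its fibres do.
For $n \geq 1$, a $K(G,n)$ is a pointed $(n-1)$-connected $n$-type $X$ with a group isomorphism $\Omega^n X \cong G$.

\paragraph{Axioms}
None of the following is in force unless we say so.
When it is, it is assumed for all universes.
\begin{itemize}
\item \LEM: every proposition is decidable.
\item \AC: a product of merely inhabited types, indexed by a set, is merely inhabited.
The factors need not be sets, so this is $\AC_{\infty,-1}$ of~\cite[Exercise~7.8]{HoTTbook}.
\item \CC: the special case of \AC\ with index set $\N$.
\item \WP\ (Whitehead's principle): every $\infty$-connected type is contractible.
\item \emph{Replacement}: a type is $\UU$-small if it receives a surjection from a type in $\UU$ and its identity types are $\UU$-small.
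\item \emph{Resizing}: some type $\Prop : \UU_0$ classifies the propositions of all universes.
\end{itemize}
\LEM\ implies resizing, with $\Prop \defeq \bool$.
Resizing gives propositional truncations by the impredicative encoding.
It also gives set quotients as sets of equivalence classes, and hence set truncations $\pi_0 X$ and homotopy groups.
The long exact sequence~\cite[Theorem~8.4.6]{HoTTbook} needs nothing more.
Under resizing, a set is $\UU$-small if it is a surjective image of a $\UU$-small type or a subset of a $\UU$-small set.

\paragraph{Pushouts}
Given a span $A \xleftarrow{f} C \xrightarrow{g} B$ and a type $Z$, put
\begin{equation*}
 \Cocone(Z) \defeq \Sigma_{\alpha : A \to Z}\,\Sigma_{\beta : B \to Z}\,\Pi_{c : C}\; \alpha(fc) = \beta(gc).
\end{equation*}
A cocone $i : \Cocone(P)$ induces a map $(P \to Z) \to \Cocone(Z)$.
We call $Z$ \emph{local} for $i$ if this map is an equivalence.
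The cocone is a \emph{pushout} if all types in all universes are local.
This implies the usual induction principle, with propositional computation rules~\cite{Sojakova}.
It is an \emph{$n$-pushout} if $P$ is an $n$-type and all $n$-types are local.

\paragraph{Basic facts}
We will refer to the following.
\begin{enumerate}[label={(F\arabic*)},ref={F\arabic*}]
\item \label{conn}
If $X$ is $n$-connected and $Z$ is an $n$-type, the map $Z \to (X \to Z)$ is an equivalence.
For the induction step, choose $x_0 : X$.
Given $h : X \to Z$, the induction hypothesis turns $\ap_h : (x_0 = x) \to (hx_0 = hx)$ into a path $hx_0 = hx$, so evaluation at $x_0$ is an inverse.
It follows that restriction along an $n$-connected map is an equivalence on sections of any family of $n$-types.

\item \label{prod}
Under \AC, a product of $n$-connected types indexed by a set is $n$-connected.
Under \CC, the same is true for products indexed by $\N$.
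This is immediate by induction on $n$.

\item \label{limits}
The limit of a tower of maps $u_k : X_{k+1} \to X_k$ is $\Sigma_{x : \Pi_k X_k} \Pi_k\, u_k x_{k+1} = x_k$.
It commutes with products and pullbacks, and it does not change if we drop finitely many stages or every second stage.
In particular, the types that are local for a cocone are closed under products and limits of towers.

\item \label{yoneda}
For an $(n+1)$-type $X : \WW$, the map $X \to (X \to \WW^{\leq n})$ sending $x$ to $\lambda z.\, z = x$ is an embedding.
Indeed, every fibrewise map $\Pi_z\, (z = x) \to (z = y)$ is an equivalence, and such maps correspond to paths $x = y$.

\item \label{em-maps}
If $X$ is a $K(G,n)$ and $Y$ is a pointed $n$-type, then $\Omega^n$ is an equivalence from pointed maps $X \to Y$ to homomorphisms $G \to \Omega^n Y$.
Hence any two $K(G,n)$, whatever their universes, are equivalent.
\cite[Section~4.1]{WarnEM}

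\item \label{em-deloop}
For a group $G$ in $\UU$, the type of $G$-torsors is a $K(G,1)$ in $\UU^+$.
If $G$ is abelian and $X$ is a $K(G,n)$ in $\VV$, then
\begin{equation*}
 \mathsf T X \defeq \Sigma_{Y : \VV}\, \brck Y \times \Pi_{y : Y} \big(X \simeq_\bullet (Y,y)\big)
\end{equation*}
is a $K(G,n+1)$, where $\simeq_\bullet$ denotes pointed equivalences.
\cite[Sections~2 and~4.1]{WarnEM}
\end{enumerate}
The proofs of (\ref{em-maps}) and (\ref{em-deloop}) in~\cite{WarnEM} use univalence and propositional truncation only.

\section{The circle and the 2-sphere} \label{sec:sphere}

This section is informal, and nothing later depends on it.
Consider the span $\unit \leftarrow \bool \to \unit$.
A family of sets over its pushout should be a pair of sets with two bijections between them, and we can speak about such data without having the pushout.
The datum that is freely generated by one point consists of two copies of $\Z$, related by the identity and the successor.
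Its connected component in the type of all data is the type of $\Z$-torsors, that is, the circle of~\cite{BBGS}.

Now try the same for $\unit \leftarrow \Sn^1 \to \unit$.
The free datum should consist of two copies of $\Omega\Sn^2$.
The James construction describes this type, but it uses infinitely many pushouts, so the attempt looks circular.
Truncation breaks the circle.
To build $\brck{\Omega \Sn^2}_n$, we only need $n$-pushouts, and the component of the resulting datum is $\brck{\Sn^2}_{n+1}$.
We gain a dimension because the type of $n$-types is an $(n+1)$-type.

Two obstacles remain.
First, each step passes to a larger universe, whereas an internal induction must stay in one.
This is where $\Dim$ enters: the new type is assembled from Eilenberg--MacLane spaces, so it is small if they are.
Second, the limit of the types $\brck{\Sn^2}_n$ must have the universal property of $\Sn^2$.
For this we use \CC\ and \WP.

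\section{Truncated Pushouts} \label{sec:truncated}

This section uses univalence and propositional truncation, and no further axiom.

\begin{definition}[admissible subuniverse]
A subuniverse $\cC$ of $\VV$ is \emph{admissible} if:
\begin{enumerate}[label={(A\arabic*)},ref={A\arabic*}]
\item \label{A1} it contains $\emptyt,\unit,\bool,\N$ and is closed under $\Sigma$ and identity types;
\item \label{A2} for all $n$, an $n$-type $X : \VV^+$ belongs to $\cC$ whenever it receives a surjection from a type in $\cC$ and its identity types belong to $\cC$.
\end{enumerate}
\end{definition}

Under replacement, for example, every universe is an admissible subuniverse of itself.
Note that (\ref{A1}) gives closure under binary sums and fibres.

Fix an admissible $\cC$ and a universe $\WW$ with $\VV : \WW$.
Until the end of the section, an $n$-pushout is only required to be universal for the $n$-types in $\WW$.
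We aim at an induction on $n$.
In the next two subsections, we therefore fix $n \geq -1$ and \emph{assume that every span in $\cC$ has an $n$-pushout in $\cC$}.
We also fix a span $A \xleftarrow{f} C \xrightarrow{g} B$ in $\cC$.

The assumption provides sequential colimits as well.
For a sequence $X^0 \to X^1 \to \ldots$ in $\cC$, let $\sigma$ be the induced endomap of $S \defeq \Sigma_k X^k$.
Cocones on the span with legs $[\idfunc,\sigma], [\idfunc,\idfunc] : S + S \to S$ are the same as cocones on the sequence.
The $n$-pushout of this span is thus an $n$-type $X^\infty$ in $\cC$ with a cocone inducing
\begin{equation} \label{eq:colim}
 (X^\infty \to Z) \simeq \lim\nolimits_k\, (X^k \to Z)
\end{equation}
for all $Z : \WW^{\leq n}$.
We call it the \emph{$n$-colimit} of the sequence.

\subsection{Free Descent Data}

\begin{definition}[descent data]
A \emph{descent datum} $F$ consists of a type $F(v) : \WW^{\leq n}$ for every $v : A + B$ and an equivalence $\varphi^F_c : F(fc) \simeq F(gc)$ for every $c : C$.
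We write $\Desc$ for the type of descent data.
A datum is \emph{small} if all $F(v)$ are in $\cC$.

A \emph{morphism} $h : \Hom(T,F)$ consists of maps $h_v : T(v) \to F(v)$ and homotopies $\varphi^F_c \circ h_{fc} \sim h_{gc} \circ \varphi^T_c$.
It is an \emph{isomorphism} if all $h_v$ are equivalences.
A point $t : T(v)$ is \emph{free} if the evaluation map
\begin{equation*}
 \ev_t : \Hom(T,F) \to F(v), \qquad h \mapsto h_v(t)
\end{equation*}
is an equivalence for every $F : \Desc$.
\end{definition}

The type $\Hom(T,F)$ is an $n$-type in $\WW$.
By univalence, $T = F$ is equivalent to its subtype of isomorphisms, and $\Desc$ is equivalent to $\Cocone(\WW^{\leq n})$.

The proof of the next lemma is the zigzag construction~\cite[Section~3]{WarnZ}, carried out with $n$-pushouts.
In~\cite{WarnZ}, the outcome is compared with a pushout that is assumed to exist.
Here we verify freeness directly.

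\begin{lemma} \label{lem:zigzag}
For every $v : A + B$, there is a small descent datum $R_v$ with a free point $\rho_v : R_v(v)$.
\end{lemma}
\begin{proof}
A \emph{lax datum} $X$ consists of families $X_A,X_B,X_C$ of types in $\cC$ over $A,B,C$, together with maps
\begin{equation*}
 X_A(fc) \xleftarrow{\;l_c\;} X_C(c) \xrightarrow{\;r_c\;} X_B(gc).
\end{equation*}
A morphism of lax data consists of three fibrewise maps and two families of commuting squares.
For $F : \Desc$, put
\begin{align*}
 M_A(X) &\defeq \Pi_a\, X_A(a) \to F(a), \\
 M_B(X) &\defeq \Pi_b\, X_B(b) \to F(b), \\
 M_C(X) &\defeq \Pi_c\, X_C(c) \to F(gc).
\end{align*}
These types form a cospan $M_A(X) \to M_C(X) \leftarrow M_B(X)$, with legs $\alpha \mapsto \varphi^F \circ \alpha \circ l$ and $\beta \mapsto \beta \circ r$.
Let $H(X)$ be its pullback.
A morphism $X \to X'$ induces a map of cospans by precomposition, and thereby a map $H(X') \to H(X)$.

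\emph{Inverting one leg.}
Given $X$, define $X'_A \defeq X_A$ and $X'_C(c) \defeq X_A(fc)$, with $l' \defeq \idfunc$.
Let $X'_B(b)$ be the $n$-pushout of
\begin{equation*}
 X_B(b) \xleftarrow{\;r\;} \Sigma_{(c,p) : \fib_g(b)}\, X_C(c) \xrightarrow{\;l\;} \Sigma_{(c,p) : \fib_g(b)}\, X'_C(c),
\end{equation*}
where the left map includes transport along $p$.
The right inclusion defines $r'$.
There is a morphism $X \to X'$, given by the identity over $A$, by $l$ over $C$, and by the left inclusion over $B$.
Its left square commutes by reflexivity, and its right square by the homotopy of the pushout cocone.

Apply the universal property of $X'_B(b)$ to the $n$-type $F(b)$, take the product over $b$, and contract the singleton formed by $b$ and $p$.
The result is that the induced square exhibits
\begin{equation*}
 M_B(X') \simeq M_B(X) \times_{M_C(X)} M_C(X').
\end{equation*}
Since $M_A(X') \to M_A(X)$ is the identity, pullback pasting shows that $H(X') \to H(X)$ is an equivalence.
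Exchanging $A$ and $B$ gives a second operation, which makes $r$ the identity.
It also induces an equivalence on $H$, because the $\varphi^F_c$ are equivalences.
Neither operation depends on $F$.

\emph{Inverting both legs.}
Let $X^0_A(a) \defeq (v = a)$ and $X^0_B(b) \defeq (v = b)$, with identity types taken in $A + B$, and let $X^0_C(c) \defeq \emptyt$.
Evaluation at $\refl_v$ is an equivalence $H(X^0) \simeq F(v)$.
By applying the two operations alternately, we get a sequence $X^0 \to X^1 \to \ldots$ of lax data.
Let $X^\infty$ be its fibrewise $n$-colimit, with legs $l^\infty$ and $r^\infty$ induced by the maps of sequences $l$ and $r$.

By~\eqref{eq:colim}, each of the three types $M_A(X^\infty)$, $M_B(X^\infty)$, $M_C(X^\infty)$ is the limit of the corresponding tower.
By the definition of $l^\infty$ and $r^\infty$, the legs of the cospan correspond to the limits of the legs.
Limits of towers commute with pullbacks, so that
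\begin{equation} \label{eq:H}
 H(X^\infty) \simeq \lim\nolimits_k H(X^k) \simeq H(X^0) \simeq F(v).
\end{equation}
The composite is evaluation at the image $\rho_v$ of $\refl_v$ in $X^\infty$.

For $Z : \WW^{\leq n}$, precomposition with $l_c^\infty$ on maps into $Z$ is the limit of a map of towers that is an equivalence at every odd stage.
It is therefore an equivalence by (\ref{limits}).
As the domain and codomain of $l^\infty_c$ are in $\WW^{\leq n}$, the map $l^\infty_c$ is itself an equivalence.
The same holds for $r^\infty_c$, using the positive even stages.

Let $R_v$ consist of $X^\infty_A$ and $X^\infty_B$, with $\varphi_c \defeq r^\infty_c \circ (l^\infty_c)^{-1}$.
Reindexing the homotopies along $l^\infty$ gives $\Hom(R_v,F) \simeq H(X^\infty)$ and leaves the underlying maps unchanged.
Hence $\rho_v$ is free by~\eqref{eq:H}.
\end{proof}

\begin{lemma} \label{lem:free}
Let $T$ and $T'$ be small descent data.
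\begin{enumerate}
\item A morphism $T \to T'$ that takes a free point to a free point is an isomorphism.
\item If one point of $T$ is free, then all points of $T$ are free.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $h$ take $t$ to $t'$, both free.
There is a morphism $h'$ that takes $t'$ to $t$.
Each of the two composites agrees with the identity on a free point and is thus equal to it.

For (2), we first settle a question of size.
Given $t : T(v)$, let $h_t : R_v \to T$ be the morphism that takes $\rho_v$ to $t$.
By (1) and univalence, $t$ is free if and only if $h_t$ is an isomorphism.
Freeness of $t$ is therefore a $\VV$-small proposition.

For $t : T(fc)$, the map $\ev_{\varphi_c t}$ is homotopic to $\varphi^F_c \circ \ev_t$.
So $t$ is free if and only if $\varphi_c t$ is.
It follows that the free points form a descent datum $T^\circ$, with an inclusion morphism $T^\circ \to T$.
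If $t_0$ is free, some morphism $T \to T^\circ$ takes $t_0$ to itself.
The composite $T \to T^\circ \to T$ fixes $t_0$ and is thus the identity.
Hence every point of $T$ lies in $T^\circ$.
\end{proof}

\subsection{Torsors}

Let us call a small descent datum a \emph{torsor} if it is merely equal to some $R_v$.
We write $P : \VV^+$ for the type of torsors.
Every point of a torsor is free by Lemma~\ref{lem:free}(2).
By Lemma~\ref{lem:free}(1), every morphism from $R_v$ to a torsor $T$ is then an isomorphism.
Together with the freeness of $\rho_v$, this shows that
\begin{equation} \label{eq:theta}
 \theta_v : (R_v = T) \to T(v), \qquad \theta_v(p) \defeq p_*(\rho_v)
\end{equation}
is an equivalence.

\begin{lemma} \label{lem:Psmall}
The type $P$ is an $(n+1)$-type that belongs to $\cC$.
\end{lemma}
\begin{proof}
The map $R : A + B \to P$ is surjective.
By~\eqref{eq:theta}, each identity type of $P$ is therefore merely equivalent to an $n$-type in $\cC$.
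Now apply (\ref{A2}).
\end{proof}

Using~\eqref{eq:theta} with $v \equiv gc$ and $T \equiv R_{fc}$, we find for each $c : C$ a path
\begin{equation} \label{eq:w}
 w_c : R_{fc} = R_{gc} \qquad \text{with} \qquad (w_c)_*(\varphi_c\, \rho_{fc}) = \rho_{gc}.
\end{equation}
Thus $R$ and $w$ form a cocone $i : \Cocone(P)$.

\begin{lemma}[descent] \label{lem:descent}
The type $\WW^{\leq n}$ is local for $i$.
\end{lemma}
\begin{proof}
Under $\Cocone(\WW^{\leq n}) \simeq \Desc$, the map in question sends $Y : P \to \WW^{\leq n}$ to the datum $i^*Y$ with types $Y(R_v)$ and with equivalences given by transport along $w_c$.
We claim that an inverse is
\begin{equation*}
 F \mapsto F^\sharp, \qquad F^\sharp(T) \defeq \Hom(T,F).
\end{equation*}

\emph{Proof of $i^*(F^\sharp) = F$.}
The maps $\ev_{\rho_v} : F^\sharp(R_v) \to F(v)$ are equivalences, and we have to extend them to a morphism.
Path induction gives $(p_* h)(p_* t) = h(t)$ for any path $p$ between torsors.
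For $h : \Hom(R_{fc},F)$, we calculate:
\begin{alignat*}{2}
 && \quad & ((w_c)_* h)(\rho_{gc}) \\
 \text{(by~\eqref{eq:w})} \quad & = && ((w_c)_* h)\big((w_c)_*(\varphi_c\, \rho_{fc})\big) \\
 \text{(by path induction)} \quad & = && h(\varphi_c\, \rho_{fc}) \\
 \text{($h$ is a morphism)} \quad & = && \varphi^F_c(h(\rho_{fc})).
\end{alignat*}

\emph{Proof of $(i^*Y)^\sharp = Y$.}
For $T : P$, define $Y_T : P \to \WW^{\leq n}$ by $Y_T(S) \defeq (S = T)$.
For $p : R_{fc} = T$, path induction and~\eqref{eq:w} give
\begin{equation*}
 \varphi^T_c(\theta_{fc}(p)) = p_*(\varphi_c\, \rho_{fc}) = \theta_{gc}(w_c^{-1} \cdot p).
\end{equation*}
The path $w_c^{-1} \cdot p$ is the transport of $p$ along $w_c$ in $Y_T$.
So $\theta$ is an isomorphism, and $i^*Y_T = T$.

An element $y : Y(T)$ gives a fibrewise map $Y_T \to Y$, namely $p \mapsto (p^{-1})_* y$.
Fibrewise maps commute with transport, so we obtain
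\begin{equation*}
 \xi_T : Y(T) \to \Hom(i^*Y_T, i^*Y).
\end{equation*}
To prove that $\xi_T$ is an equivalence, we may assume $T \equiv R_v$.
The point $\refl : (i^*Y_T)(v)$ is free, because $i^*Y_T$ is equal to a torsor.
As $\ev_{\refl} \circ \xi_T$ is the identity, $\xi_T$ is an equivalence.
Altogether, $Y(T) \simeq \Hom(T,i^*Y)$ for all $T : P$.
\end{proof}

We now drop the standing assumption and complete the induction.

\begin{theorem} \label{thm:truncated}
Let $\cC$ be admissible.
For all $n \geq -1$, every span in $\cC$ has an $n$-pushout in $\cC$, and it is universal for the $n$-types of all universes.
\end{theorem}
\begin{proof}
First fix $\WW$ and do induction on $n$.
The proposition $\brck{A + B}$ is a $(-1)$-pushout, and it belongs to $\cC$ by (\ref{A2}).

For the step, take the cocone $i$ constructed above.
By Lemma~\ref{lem:Psmall}, it remains to show that every $(n+1)$-type $X : \WW$ is local.
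The type $Z \defeq (X \to \WW^{\leq n})$ is local by Lemma~\ref{lem:descent} and (\ref{limits}), and $X$ is a subtype of $Z$ by (\ref{yoneda}).
Since $A + B \to P$ is surjective, a map $P \to Z$ takes values in $X$ exactly if the corresponding cocone does.
The equivalence $(P \to Z) \simeq \Cocone(Z)$ thus restricts to $(P \to X) \simeq \Cocone(X)$.

Finally, consider the $n$-pushouts obtained from two choices of $\WW$.
Both lie in $\VV$, so the universal property of each applies to the other, and they are equal as cocones.
Hence one of them serves for all universes.
\end{proof}

\section{Narrow Types} \label{sec:narrow}

We need a supply of admissible subuniverses.
The idea is to bound the size of the homotopy groups by one universe while letting the types live in a larger one.
In this section, we assume resizing and fix universes $\UU : \VV$.

\begin{definition}[narrow types]
Every type is \emph{$0$-narrow}.
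A type $X$ is \emph{$(k+1)$-narrow} if $\pi_0 X$ is $\UU$-small and all identity types of $X$ are $k$-narrow.
It is \emph{narrow} if it is $k$-narrow for all $k$.
We write $\cN(\UU,\VV)$ for the subuniverse of narrow types in $\VV$.
\end{definition}

Thus $X$ is narrow exactly if $\pi_0 X$ is $\UU$-small and the identity types of $X$ are narrow.
Every type in $\UU$ is narrow.

\begin{lemma} \label{lem:sigma}
Narrow types are closed under $\Sigma$.
\end{lemma}
\begin{proof}
We show by induction on $k$ that all sums $\Sigma_X Y$ of narrow types, in a given universe, are $k$-narrow.
The identity types of such a sum are sums of the same kind.
The fibre of $\pi_0(\Sigma_X Y) \to \pi_0 X$ over the class of $x$ is a surjective image of $\pi_0(Yx)$.
So this map has a $\UU$-small codomain and $\UU$-small fibres, and its domain is $\UU$-small.
\end{proof}

We would like to decompose a narrow $n$-type into its Postnikov layers.
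This requires truncations, which we have to construct along the way.
The second half of the following proof adapts~\cite[Section~7]{Rijke}.

\begin{lemma} \label{lem:admissible}
Suppose that $\VV$ contains a $K(G,n)$ for every abelian group $G$ in $\UU$ and every $n \geq 2$.
Then $\cN(\UU,\VV)$ is admissible.
\end{lemma}
\begin{proof}
Condition (\ref{A1}) follows from Lemma~\ref{lem:sigma}.
A type that satisfies the premises of (\ref{A2}) is narrow.
It is therefore enough to prove the first of the following two statements, and we prove both by induction on $n \geq 0$.
\begin{itemize}
\item[$(S_n)$] Every narrow $n$-type in $\VV^+$ is $\VV$-small.
\item[$(T_n)$] For every narrow $X : \VV^+$, we can construct an $n$-connected map from $X$ to a narrow $n$-type in $\VV$.
\end{itemize}
For $n \equiv 0$, both hold because $\pi_0 X$ is $\UU$-small.

For $(S_{n+1})$, let $X$ be a narrow $(n+1)$-type and let $X \to X'$ be given by $(T_n)$.
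It suffices to show that each fibre is $\VV$-small.
This is a proposition, so we may choose a point in the fibre.
The fibre is then a narrow pointed $n$-connected $(n+1)$-type, that is, a $K(G,n+1)$ for a group $G$ in $\UU$.
There is a $K(G,n+1)$ in $\VV$, by (\ref{em-deloop}) if $n \equiv 0$ and by assumption otherwise.
By (\ref{em-maps}), the fibre is $\VV$-small.

For $(T_{n+1})$, let $X$ be narrow.
Applying $(T_n)$ to its identity types gives $n$-connected maps $q_{x,y} : (x = y) \to E(x,y)$.
Let $X' : \VV^+$ be the image of
\begin{equation*}
 e : X \to (X \to \VV), \qquad e(x) \defeq \lambda z.\, E(z,x).
\end{equation*}
By (\ref{conn}) and path induction, evaluation at $q_{x,x}(\refl)$ is an equivalence
\begin{equation*}
 \big(\Pi_z\, E(z,x) \to E(z,y)\big) \simeq \big(\Pi_z\, (z = x) \to E(z,y)\big) \simeq E(x,y).
\end{equation*}
It sends transport along $p : x = y$ to $q_{x,y}(p)$.
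As $q_{x,y}$ is surjective, every fibrewise map on the left is merely a transport and hence an equivalence.
So $(ex = ey) \simeq E(x,y)$, and $\ap_e$ corresponds to $q_{x,y}$.
It follows that $X'$ is a narrow $(n+1)$-type, which is $\VV$-small by $(S_{n+1})$.
The map $X \to X'$ is surjective, and the identity types of its fibres are fibres of the maps $q_{x,y}$.
It is therefore $(n+1)$-connected.
\end{proof}

Classically, one group is enough.
Note that we may only use limits to get from $\Z$ to the other groups, since colimits are what we are trying to construct.

\begin{lemma} \label{lem:groups}
Assume \LEM, \AC\ and $\Dim(\VV)$.
Then $\VV$ contains a $K(G,n)$ for every abelian group $G$ in $\VV$ and every $n \geq 1$.
\end{lemma}
\begin{proof}
Let $\cA$ be the class of abelian groups in $\VV$ for which the claim holds for all $n$.
It contains $\Z$ and has the following closure properties.
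\begin{enumerate}[label={(\alph*)}]
\item \emph{Products indexed by sets in $\VV$.}
By (\ref{prod}), the type $\Pi_i K(G_i,n)$ is a $K(\Pi_i G_i,n)$.
\item \emph{Kernels of surjections $G \to H$.}
By (\ref{em-maps}), there is an induced map $K(G,n) \to K(H,n)$.
By the long exact sequence, its fibre is the required type.
\item \emph{Cokernels of injections $G \to H$.}
In the same way, the fibre of $K(G,n+1) \to K(H,n+1)$ is a $K(H/G,n)$.
\item \emph{Direct summands.}
If $G = G' \oplus G''$, consider the endomorphism of $G^\N$ that is the left shift on $(G')^\N$ and the identity on $(G'')^\N$.
It is surjective with kernel $G'$.
\end{enumerate}
We may now use ordinary algebra, as \LEM\ and \AC\ hold.
Define
\begin{equation*}
 \delta : \Z^\N \to \Z^\N, \qquad \delta(x)_k \defeq x_k - (k+1)x_{k+1}.
\end{equation*}
This is the dual of the free resolution of $\Q$ on the generators $1/k!$.
So $\delta$ is injective, and its cokernel $\mathrm{Ext}(\Q,\Z)$ is a rational vector space, which lies in $\cA$ by (a) and (c).
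It is not zero: if $\delta(x)$ were constantly $1$, then $|x_{k+1}| \leq (|x_k| + 1)/(k+1)$ would force $x$, and hence $\delta(x)$, to be eventually $0$.
Therefore $\Q \in \cA$ by (d), and $\Q/\Z \in \cA$ by (c).

Every abelian group in $\VV$ embeds in a power of $\Q/\Z$ indexed by a set in $\VV$.
A divisible group is injective, so it is a summand of such a power and lies in $\cA$.
Finally, an arbitrary abelian group is the kernel of the map from such a power to a quotient of it, and this quotient is divisible.
\end{proof}

\section{Untruncated Pushouts} \label{sec:pushouts}

We say that there are \emph{enough admissible subuniverses} if the types of each universe are all contained in some admissible subuniverse.
Up to and including Lemma~\ref{lem:limit}, we assume this and \CC.

An $n$-pushout of $X \leftarrow \emptyt \to \emptyt$ is an $n$-truncation of $X$.
By Theorem~\ref{thm:truncated}, every admissible subuniverse is thus closed under $\brck{-}_n$, for all $n$.
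The theory of truncations and connected maps in~\cite[Chapters~7.3 and~7.5]{HoTTbook} is now at our disposal.
In particular, our notion of connectedness agrees with the usual one.

The first lemma is a type-theoretic form of an argument of Anel and Barton~\cite{AB}.

\begin{lemma} \label{lem:tower}
If the maps $u_k : X_{k+1} \to X_k$ of a tower are $(n+1)$-connected for $k \geq m$, then $\lim_k X_k \to X_m$ is $n$-connected.
\end{lemma}
\begin{proof}
For $k \geq m$, let $Y_k$ be the fibre of $X_k \to X_m$ over a given point.
It is $(n+1)$-connected.
The fibre of the projection from the limit is $\Sigma_{y : \Pi_k Y_k} \Pi_k\, u_k y_{k+1} = y_k$.
By (\ref{prod}), both components are $n$-connected.
\end{proof}

For a type $Z$, let $\eta : Z \to \widehat Z \defeq \lim_k \brck Z_k$ be the canonical map.
We call $Z$ \emph{complete} if $\eta$ is an equivalence.

\begin{lemma} \label{lem:complete}
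\leavevmode
\begin{enumerate}
\item The map $\eta$ is $\infty$-connected. In particular, \WP\ implies that all types are complete.
\item Complete types include the truncated types and are closed under $\Sigma$, $\Pi$ and identity types.
\item A type is complete if its identity types are.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite $Z \to \widehat Z \to \brck Z_{n+2}$ is $n$-connected, and the second map is $(n+1)$-connected by Lemma~\ref{lem:tower}.
A fibre of $\eta$ is thus a fibre of a map from an $n$-connected to an $(n+1)$-connected type, and so it is $n$-connected.
This proves (1).

Call $Z$ \emph{null} if $Z \to (Y \to Z)$ is an equivalence for every $\infty$-connected $Y$, where $Y$ ranges over a universe that contains the types under discussion and their completions.
Null types are closed under $\Sigma$, $\Pi$ and identity types~\cite{RSS}.
Truncated types are null by (\ref{conn}), and hence so is every $\widehat Z$.
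An $\infty$-connected map between null types is an equivalence: each fibre is both null and $\infty$-connected, so its identity map is constant.
By (1), a type is therefore complete if and only if it is null.
This proves (2).

In the situation of (3), each $\ap_\eta$ is an $\infty$-connected map between null types.
So $\eta$ is a surjective embedding.
\end{proof}

\begin{lemma} \label{lem:limit}
Let $\cC$ be an admissible subuniverse of $\VV$.
Every span in $\cC$ has a cocone for which all complete types are local.
Its vertex is a complete type $P : \VV$, and all $\brck P_n$ belong to $\cC$.
\end{lemma}
\begin{proof}
For $n : \N$, let $i_n : \Cocone(P_n)$ be the $n$-pushout given by Theorem~\ref{thm:truncated}.
There is a map $u_n : P_{n+1} \to P_n$ that takes $i_{n+1}$ to $i_n$.
Every $n$-type is local for both cocones.
So $u_n$ has the universal property of the $n$-truncation of $P_{n+1}$, and it is $n$-connected.

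Put $P \defeq \lim_n P_n$.
This type is in $\VV$, and it is complete by Lemma~\ref{lem:complete}(2).
As $\Cocone(P) \simeq \lim_n \Cocone(P_n)$, there is a cocone $i$ that projects to each $i_n$.
The projection $P \to P_{n+1}$ is $n$-connected by Lemma~\ref{lem:tower}, and hence so is $P \to P_n$.
This gives $\brck P_n \simeq P_n$.
For an $n$-type $Z$, the map induced by $i$ is then an equivalence,
\begin{equation*}
 (P \to Z) \simeq (P_n \to Z) \simeq \Cocone(Z).
\end{equation*}
So all truncated types are local for $i$.
By (\ref{limits}), all complete types are local as well.
\end{proof}

This already gives the constructive result.
It is predicative, as resizing is not used.

\begin{theorem} \label{thm:inner}
Assume propositional truncation, replacement and \CC.
For a universe $\UU$, let $\UU^c$ be its subuniverse of complete types.
\begin{enumerate}
\item $\UU^c$ contains all truncated types of $\UU$ and is closed under $\Sigma$, $\Pi$ and identity types.
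\item $\UU^c$ is a member of $(\UU^+)^c$.
\item Every span in $\UU^c$ has a cocone with vertex in $\UU^c$ that is universal for the complete types of all universes.
\end{enumerate}
If \WP\ holds as well, then every universe is closed under pushouts.
\end{theorem}
\begin{proof}
By replacement, each universe is admissible in itself.
Statements (1) and (3) are Lemmata~\ref{lem:complete}(2) and~\ref{lem:limit}.
The identity types of $\UU^c$ are types of equivalences between complete types, and these are complete.
So (2) follows from Lemma~\ref{lem:complete}(3).
Under \WP, all types are complete.
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{thm:main}
In MLTT with a hierarchy of univalent universes and no higher inductive types, assume \LEM, \AC\ and \WP.
For universes $\UU : \VV$, the following are equivalent:
\begin{enumerate}
\item $\Dim(\VV)$, that is, $\VV$ contains a $K(\Z,n)$ for every $n \geq 1$.
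\item $\cN(\UU,\VV)$ is closed under $\Sigma$, $\Pi$, identity types and pushouts.
\item Some subuniverse of $\VV$ contains all types of $\UU$ and is closed under $\Sigma$, $\Pi$, identity types and pushouts.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1).
By cumulativity, $\Dim(\VV')$ holds for every $\VV'$ above $\VV$.
Lemmata~\ref{lem:groups} and~\ref{lem:admissible} show that $\cN(\UU',\VV')$ is admissible whenever $\UU' : \VV'$.
So there are enough admissible subuniverses, and $\cN \defeq \cN(\UU,\VV)$ is one of them.
In particular, $\cN$ is closed under $\Sigma$, identity types and truncations.
All types are complete by Lemma~\ref{lem:complete}(1).

\emph{Pushouts.}
By Lemma~\ref{lem:limit}, a span in $\cN$ has a pushout in $\VV$ whose truncations are all narrow.
Any type $X$ with narrow truncations is $k$-narrow for all $k$.
This follows by induction on $k$, since $\brck{x = y}_n$ is an identity type of $\brck X_{n+1}$.

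\emph{Products over small sets.}
Let $I$ be a set in $\UU$, and let $Y : I \to \cN$.
By \AC, the map $\pi_0(\Pi_I Y) \to \Pi_i\, \pi_0(Yi)$ is injective, so its domain is $\UU$-small.
The identity types of $\Pi_I Y$ are products of the same kind.
By induction on $k$, all such products are $k$-narrow.
In particular, $\cN$ is closed under limits of towers.

\emph{Products of truncated types.}
Let $X : \cN$, and let $Y : X \to \cN$ be a family of $n$-types.
We show that $\Pi_X Y$ is narrow by induction on $n$, the case $n \equiv -2$ being trivial.
By \AC, the map $X \to \pi_0 X$ merely has a section.
We may thus choose a surjection $s : I \to X$ from a set in $\UU$.
The restriction map $\Pi_X Y \to \Pi_i\, Y(si)$ has a narrow codomain.
Its fibre over $\sigma$ is $\Pi_X E$, where
\begin{equation*}
 E(x) \defeq \Sigma_{y : Yx}\, \Pi_{(i,p) : \fib_s(x)}\; p_*(\sigma i) = y.
\end{equation*}
The type $E(x)$ is narrow by the induction hypothesis and Lemma~\ref{lem:sigma}.
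It is also an $(n-1)$-type.
To see this, choose $(i,p) : \fib_s(x)$ and project $E(x)$ to the contractible type $\Sigma_y\, p_*(\sigma i) = y$.
The fibres of this projection are fibres of maps between $(n-1)$-types.
Now $\Pi_X E$ is narrow by the induction hypothesis, and $\Pi_X Y$ is narrow by Lemma~\ref{lem:sigma}.

\emph{All products.}
For any $Y : X \to \cN$, completeness gives $\Pi_X Y \simeq \lim_n \Pi_x \brck{Yx}_n$, which is narrow by the two previous steps.
This proves (2).

Clearly (2) implies (3).
Assume (3), and let $\cC$ be the subuniverse.
It is a univalent universe closed under pushouts.
By~\cite[Theorem~4.6]{Rijke}, a type belongs to $\cC$ if it receives a surjection from a member of $\cC$ and its identity types belong to $\cC$.
In particular, a pointed connected type belongs to $\cC$ if its loop space does.
Starting from $\Z$ and using (\ref{em-deloop}), we obtain a $K(\Z,n)$ in $\cC$ by recursion on $n$.
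\end{proof}

\begin{corollary} \label{cor:omega}
Assume \LEM, \AC\ and \WP.
Suppose that one universe $\VV$ has one of the following properties:
\begin{enumerate}
\item $\Dim(\VV)$.
\item For every $X : \VV$, the component $\Sigma_{Y : \VV} \brck{Y = X}$ is $\VV$-small.
\item $\VV$ has an increasing sequence of subuniverses $(\VV_n)_{n : \N}$, each containing the types of $\UU_0$ and closed under $\Sigma$, $\Pi$ and identity types, such that the type $\VV_n$ belongs to $\VV_{n+1}$.
\end{enumerate}
Then every span, in any universe, has a pushout.
Moreover, there is a hierarchy of univalent subuniverses, each closed under $\Sigma$, $\Pi$, identity types and pushouts, such that every type lies in one of them.
\end{corollary}
\begin{proof}
Up to equivalence, the type of $\Z$-torsors is a sum over the component of $\Z$ in the universe, and $\mathsf T X$ is a sum over the component of $X$.
In case (2), recursion on $n$ therefore gives a $K(\Z,n)$ in $\VV$.
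In case (3), it gives one in $\VV_n$.
So (1) holds in all cases, say for $\VV \equiv \UU_j$.

For $k \geq j$, Theorem~\ref{thm:main} applies to $\cN_k \defeq \cN(\UU_k,\UU_{k+1})$.
This subuniverse contains the types of $\UU_k$ and is itself a type in $\UU_{k+2}$.
The required hierarchy is $\cN_j : \cN_{j+2} : \cN_{j+4} : \ldots$.
\end{proof}

Property (3) is what we mean by a stage $\UU_\omega$ of the hierarchy.
Property (2) says that $\VV$ is closed under the ``wrapping'' operation of Finster and Lumsdaine that is discussed in~\cite{KS}.

\section{Spheres are not enough} \label{sec:model}

This section is semantic.
We work in ZFC with inaccessible cardinals $\kappa_0 < \kappa_1 < \ldots$ and start from Voevodsky's simplicial model~\cite{KL}, whose $k$-th universe classifies Kan fibrations with $\kappa_k$-small fibres.
The axioms \LEM, \AC\ and \WP\ hold there: they are propositions, so they can be checked on fibres over vertices (see~\cite{KL2}).

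Let $L \defeq \mathbb{RP}^\infty$, and write $\Sigma^k L$ for its $k$-fold suspension.
Miller's theorem~\cite{Miller} implies that the space of pointed maps from $L$ to any pointed finite-dimensional CW complex is weakly contractible.

\begin{theorem} \label{thm:spheres}
There is a model of MLTT with a hierarchy of univalent universes, \LEM, \AC\ and \WP\ such that:
\begin{enumerate}
\item $\UU_0$ contains every finite complex.
It contains a family $(\Sn^n)_{n : \N}$ in which $\Sn^0$ is $\bool$ and $\Sn^{n+1}$ is a pushout of $\unit \leftarrow \Sn^n \to \unit$.
\item $\Dim(\UU_k)$ fails for every $k$.
\item Some span in $\UU_1$ has no pushout in any universe.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cS_k$ be the class of $\kappa_k$-small Kan complexes $X$ that are $\Sigma^k L$-null.
This means that $X \to \mathrm{Map}(\Sigma^k L,X)$ is a weak equivalence, or equivalently that the pointed mapping space is contractible for every basepoint of $X$.
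The class $\cS_k$ contains the $\kappa_k$-small discrete spaces.
Like any class of null spaces, it is closed under $\Sigma$, $\Pi$ and path spaces.

A space is $\Sigma^{k+1}L$-null exactly if its loop spaces are $\Sigma^k L$-null, so $\cS_k \subseteq \cS_{k+1}$.
Let $U_k$ be the union of those components of the $k$-th simplicial universe that classify members of $\cS_k$.
Its loop spaces are spaces of self-equivalences of members of $\cS_k$.
Hence $U_k \in \cS_{k+1}$.

Keep only those types of the simplicial model whose fibres all lie in one $\cS_k$, keep all their terms, and interpret $\UU_k$ by $U_k$.
By the closure properties above, this is a model.
The judgmental equalities and univalence are inherited, since $U_k$ is a union of components of the original universe.
The instances of \LEM, \AC\ and \WP\ are restrictions of their instances in the simplicial model.

Statement (1) follows from Miller's theorem; the family of spheres can be defined pointwise because $\N$ is discrete.
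For (2), we have
\begin{equation*}
 [\Sigma^k L, K(\Z,k+2)] \cong H^2(L;\Z) \cong \Z/2,
\end{equation*}
so that $K(\Z,k+2) \notin \cS_k$.

For (3), note that $L$ is the type of two-element sets and lies in $\UU_1$.
Consider the span of projections
\begin{equation*}
 \Sigma_{n : \N}\, \Sn^n \longleftarrow \Sigma_{n : \N}\, \Sn^n \times L \longrightarrow \N \times L.
\end{equation*}
Its homotopy pushout in spaces is the disjoint union $Q$ of the joins $\Sn^n * L \simeq \Sigma^{n+1}L$.
Suppose that it has a pushout $P \in \cS_k$ in the model.
As $\Sigma^m L$ is $m$-connected, every $\kappa_k$-small $m$-type lies in $\cS_{\max(k,m)}$.
The comparison map $Q \to P$ therefore induces an equivalence on mapping spaces into every $\kappa_k$-small truncated space.
So it is an equivalence on all truncations, and thus a weak equivalence.
Then $Q$ is $\Sigma^{k+1}L$-null, and so is its component $\Sigma^{k+1}L$.
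This makes the identity of $\Sigma^{k+1}L$ null-homotopic, contradicting $H^{k+3}(\Sigma^{k+1}L;\Z) \cong \Z/2$.
\end{proof}

\section{Concluding Remarks} \label{sec:conclusions}

By~\cite{KS}, each finite stage of a hierarchy of univalent universes contributes a new dimension.
In the presence of the classical axioms, we now know what the whole hierarchy contributes.
The finite stages do not yield pushouts, even if all spheres are added to the first one, whereas stage $\omega$ yields all of them.
What the limit stage has to provide is exactly the sequence $K(\Z,n)$.

Our results have limits that should be stated.
The pushouts we construct compute propositionally, not judgmentally.
We obtain those higher inductive types that reduce to pushouts, and we make no claim about others, such as localizations at arbitrary families of maps.
The proofs have not been checked by a proof assistant.

Finally, we have not determined how far choice and Whitehead's principle can be weakened.
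Neither is used in Theorem~\ref{thm:truncated}.
Thus univalence, propositional truncation and replacement already define the whole Postnikov tower of every sphere, by iterating $n$-pushouts, and with it $\pi_k(\Sn^m)$ as a function of $k$ and $m$.
It would be interesting to know whether an inner model as in Theorem~\ref{thm:inner} exists without countable choice.

\begin{thebibliography}{99}

\bibitem{AB}
M.~Anel and R.~Barton.
Choice axioms and Postnikov completeness.
arXiv:2403.19772, 2024.

\bibitem{AFS}
S.~Awodey, J.~Frey, and S.~Speight.
Impredicative encodings of (higher) inductive types.
In \emph{LICS}, 2018. arXiv:1802.02820.

\bibitem{BBGS}
M.~Bezem, U.~Buchholtz, D.~R. Grayson, and M.~Shulman.
Construction of the circle in UniMath.
\emph{J. Pure Appl. Algebra}, 225, 2021. arXiv:1910.01856.

\bibitem{Buchholtz}
U.~Buchholtz.
Higher structures in homotopy type theory.
arXiv:1807.02177, 2018.

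\bibitem{BCFR}
U.~Buchholtz, J.~D. Christensen, J.~G.~T. Flaten, and E.~Rijke.
Central H-spaces and banded types.
arXiv:2301.02636, 2023.

\bibitem{FR}
J.~Frey and N.~Rasekh.
Constructing coproducts in locally Cartesian closed $\infty$-categories.
arXiv:2108.11304, 2021.

\bibitem{KL2}
K.~Kapulkin and P.~LeF. Lumsdaine.
The law of excluded middle in the simplicial model of type theory.
\emph{Theory Appl. Categ.}, 35, 2020.

\bibitem{KL}
K.~Kapulkin and P.~LeF. Lumsdaine.
The simplicial model of univalent foundations (after Voevodsky).
\emph{J. Eur. Math. Soc.}, 23, 2021.

\bibitem{KS}
N.~Kraus and C.~Sattler.
Higher homotopies in a hierarchy of univalent universes.
\emph{ACM Trans. Comput. Log.}, 16(2), 2015.

\bibitem{KvR}
N.~Kraus and J.~von Raumer.
Path spaces of higher inductive types in homotopy type theory.
In \emph{LICS}, 2019.

\bibitem{Miller}
H.~Miller.
The Sullivan conjecture on maps from classifying spaces.
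\emph{Ann. of Math.}, 120:39--87, 1984.

\bibitem{Rasekh}
N.~Rasekh.
A theory of elementary higher toposes.
arXiv:1805.03805, 2018.

\bibitem{Rijke}
E.~Rijke.
The join construction.
arXiv:1701.07538, 2017.

\bibitem{RSS}
E.~Rijke, M.~Shulman, and B.~Spitters.
Modalities in homotopy type theory.
\emph{Log. Methods Comput. Sci.}, 16(1), 2020.

\bibitem{Sojakova}
K.~Sojakova.
Higher inductive types as homotopy-initial algebras.
In \emph{POPL}, 2015.

\bibitem{HoTTbook}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{WarnEM}
D.~W\"arn.
Eilenberg--MacLane spaces and stabilisation in homotopy type theory.
\emph{J. Homotopy Relat. Struct.}, 18, 2023. arXiv:2301.03685.

\bibitem{WarnZ}
D.~W\"arn.
Path spaces of pushouts.
arXiv:2402.12339, 2024.

\end{thebibliography}

\end{document}
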